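\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\bi}[1]{\bm{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cJ}{\mathcal J}
\newcommand{\rmd}{\mathrm d}
\newcommand{\hb}{\hat{\bm b}}
\begin{document}

\title{$d$-dimensional developed MHD turbulence:\\ Two-loop theory of the magnetic scaling regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The renormalization group functions that govern the magnetic scaling regime of stochastic magnetohydrodynamics are calculated to two loops for every dimension $d>2$. They reduce to explicit single integrals and are found in closed form at $d=3$. The one-loop coefficient of the $\beta$-function vanishes at $d_0=2.8475$, where the two-loop coefficient is shown to be positive. The magnetic fixed point therefore passes through $d_0$ and remains infrared stable below it. Unlike the existing one-loop estimates of the borderline dimension, this conclusion is controlled by a small parameter. In three dimensions the anomalous dimension of the resistivity, which is zero at one loop, equals $79.4\,(a\epsilon)^2$ at leading order, and the stability threshold of the magnetic forcing parameter is $a_c=1/4+5.77\epsilon+O(\epsilon^2)$. The one-loop double expansion is found to contain $43\%$ of the two-loop coefficient of the $\beta$-function at $d=3$.
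\end{abstract}

\section{Introduction}

The renormalization group (RG) entered the theory of randomly stirred fluids with the papers \cite{FNS,DM}. It gives universal quantities as series in the deviation $\epsilon$ of the forcing spectrum from the logarithmic one. For the Navier--Stokes equation these series have been carried to two loops \cite{AAKV,AHKV}.

The method was extended to magnetohydrodynamic (MHD) turbulence by Fournier, Sulem and Pouquet \cite{FSP} and by Adzhemyan, Vasil'ev and Gnatich \cite{AVG}; see also the reviews \cite{Verma,HHL}. If the induction equation has its own random source, with exponent $a\epsilon$, the three-dimensional model has two infrared (IR) stable fixed points, the kinetic and the magnetic one. At the magnetic point the inverse magnetic Prandtl number $u$ vanishes. In the one-loop approximation its coupling constant diverges at
\begin{equation}
d_0=(3+\sqrt{649})/10=2.84755 \label{d0}
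\end{equation}
and is negative for $d<d_0$. The $\epsilon$ expansion has accordingly been understood to place the borderline of the magnetic regime at $d_0$.

Later work questioned this value. Hnatich, Honkonen and Jurcisin \cite{HHJ} used the double expansion of \cite{HN} to show that there is no magnetic regime near $d=2$. By interpolating towards $d=3$ they estimated the borderline as $d_c=2.46$. Jurcisin and Stehlik \cite{JS} kept the $d$-dependence of the one-loop coefficients, solved the fixed point equations analytically, and obtained $d_c=2.36$ and the threshold $a_c=0.146$. Both estimates are of one-loop order and have no small parameter at the dimensions concerned. The two-loop results for MHD known to us refer to the kinetic regime, without magnetic noise \cite{JJR,HLM}. The recent functional RG study \cite{CO} treats strong coupling at $d=3$ with large-scale forcing, within truncations.

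Here we calculate the complete two-loop RG functions of the magnetic regime for arbitrary $d>2$. They give three results.
\begin{enumerate}
\item For every fixed $a>0$, an IR stable magnetic fixed point exists for all sufficiently small $\epsilon>0$ and $|d-d_0|$, on \emph{both} sides of $d_0$. Higher loops cannot change this conclusion.
\item The exponents and the stability boundary $a_c(d,\epsilon)$ are obtained one order beyond the known ones, in closed form at $d=3$.
\item The part of the two-loop coefficients contained in the double expansion of \cite{JS} is identified, and the remainder is supplied.
\end{enumerate}
We work within perturbative RG throughout. The extraction of two-loop poles follows the approach of \cite{AAKV}. A small fixed point produced by a nearly vanishing one-loop coefficient is a familiar mechanism in gauge theory \cite{Caswell,BZ} and in disordered magnets \cite{Khm}. Whether it operates in MHD depends on the sign calculated below.

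Section~\ref{s2} formulates the model and its limit $u=0$. Section~\ref{s3} contains the two-loop renormalization. The fixed point is analysed in section~\ref{s4}, and the results and their limitations are discussed in section~\ref{s5}.

\section{Formulation of the model}\label{s2}

The solenoidal fields $\bi v$ and $\bi b$ obey
\begin{align}
\partial_t\bi v+(\bi v\cdot\nabla)\bi v&=\nu_0\nabla^2\bi v+(\bi b\cdot\nabla)\bi b-\nabla\Pi+\bi f^v,\label{NS}\\
\partial_t\bi b+(\bi v\cdot\nabla)\bi b&=u_0\nu_0\nabla^2\bi b+(\bi b\cdot\nabla)\bi v+\bi f^b .
\end{align}
The forces are independent, Gaussian and white in time. Their spectra are
\[
u_0\nu_0^3\,g_{v0}\,k^{4-d-2\epsilon}\,\mathsf P(\bi k),\qquad
u_0^2\nu_0^3\,g_{b0}\,k^{4-d-2\alpha}\,\mathsf P(\bi k),\qquad \alpha\equiv a\epsilon ,
\]
where $\mathsf P$ is the transverse projector. These are the conventions of \cite{HHJ,JS}, whose $g_{v1},g_{b1}$ are our $g_v,g_b$. The local forcing terms of those papers are IR irrelevant at fixed $d>2$ and are not needed for renormalization. The local noise that the nonlinearity generates is automatically included in our two-loop integrals.

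Put $\eta_0=u_0\nu_0$ and rescale $t\to t/\eta_0$, $\bi v\to\eta_0\bi v$, $\bi b\to(\nu_0\eta_0)^{1/2}\bi b$. The left side of (\ref{NS}) then acquires the factor $u_0$. On the line $u=g_v=0$, which carries the magnetic fixed point, the model becomes
\begin{equation}
\partial_t\bi b=\nabla^2\bi b+(\bi b\cdot\nabla)\bi v-(\bi v\cdot\nabla)\bi b+\bi f,\qquad
\bi v=(-\nabla^2)^{-1}\mathsf P(\bi b\cdot\nabla)\bi b. \label{stokes}
\end{equation}
Its nonlinearity is cubic. Three modes with wave vectors $\bi k_j$ and polarizations $\bi e_j$ drive the component $\bi e_0$ of the mode $\bi k_0=\bi k_1+\bi k_2+\bi k_3$ with the symmetrized amplitude
\begin{equation}
T=-\sum_{j=1}^3\big[(\bi e_j\cdot\bi k_0)\bi e_0-(\bi e_0\cdot\bi e_j)\bi k_0\big]\cdot\bi V_j,\qquad
\bi V_j=\frac{\mathsf P(\bi t_j)}{t_j^2}\big[(\bi e_l\cdot\bi t_j)\bi e_{l'}+(\bi e_{l'}\cdot\bi t_j)\bi e_l\big].\label{T}
\end{equation}
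Here $\bi t_j=\bi k_0-\bi k_j$ and $\{j,l,l'\}=\{1,2,3\}$. The nonlinear term of (\ref{stokes}) is $\frac16\int Tbbb$.

The free equal-time correlator is $C(k)\mathsf P(\bi k)$ with $C=\frac12g_{b0}k^{2-d}\chi(k)$. We take $\chi=k^{-2\alpha}\theta(k-m)$, so the IR cutoff $m$ acts on the noise only. Then
\begin{equation}
\int\frac{\rmd^dk}{(2\pi)^d}\frac{C(k)}{k^2}(\dots)=h_0\int\frac{\rmd k}{k}\chi(k)\av{\dots},\qquad
h_0=\frac{S_d\,g_{b0}}{2(2\pi)^d}, \label{measure}
\end{equation}
where $S_d$ is the area of the unit sphere and $\av{\dots}$ in an integrand is the angular average.

\section{Renormalization}\label{s3}

\subsection{Divergences and RG functions}

For $d>2$ the model is multiplicatively renormalizable \cite{AVG,HHJ}. The only counterterms are those of the viscosity ($Z_1$), the resistivity ($Z_2$) and the Lorentz force ($Z_3$). With $\gamma_i=\mu\,\partial_\mu\ln Z_i$ at fixed bare parameters,
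\begin{equation}
\beta_h=h(-2\alpha+\gamma_1+2\gamma_2-\gamma_3),\qquad
\beta_u=u(\gamma_1-\gamma_2),\qquad
\beta_{g_v}=g_v(-2\epsilon+2\gamma_1+\gamma_2).\label{beta}
\end{equation}
As in the one-loop treatments, the values of $\gamma_i$ at $u=g_v=0$ are those of the limiting model (\ref{stokes}). In the minimal subtraction scheme we write them as
\begin{equation}
\gamma_i=c_ih+J_ih^2+O(h^3),\qquad c\equiv c_1+2c_2-c_3,\qquad J\equiv J_1+2J_2-J_3 .\label{gam}
\end{equation}

The three divergent one-particle irreducible functions at zero external frequency are static responses, so equal-time moment equations suffice. Write $\bi b=\bi B+\bi\psi$ with a prescribed mean field $\bi B$, and impose a mean flow of uniform strain $\mathsf S$. The effective viscosity $X_1$ and the effective Lorentz coefficient $X_3$ are defined by
\[
\av{\psi_i\psi_j}=2(X_1-1)S_{ij}+(X_3-1)B_iB_j+(\dots)\delta_{ij}+\dots
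\]
for uniform $\bi B$. The effective resistivity $X_2$ is defined by the damping rate $X_2\ell^2$ of a weak mean field with wave vector $\bi\ell\to0$.

Taking the wave vectors of the noise lines as loop variables, we have
\begin{equation}
X_i=1+c_ih_0\int\frac{\rmd k}k\chi(k)+h_0^2\iint\frac{\rmd k}{k}\frac{\rmd q}{q}\chi(k)\chi(q)\av{f_i(\bi k,\bi q)}+\dots,
\end{equation}
with $f_i$ homogeneous of degree zero. Put $x=q/k$ and $f^s(x)=\av{f(\bi k,\bi q)+f(\bi q,\bi k)}$. After integration over the smaller wave number, the two-loop term is
\begin{equation}
\frac{h_0^2m^{-4\alpha}}{4\alpha}\Big[\frac{f_i^s(0)}{2\alpha}+\cJ[f_i]+O(\alpha)\Big],\qquad
\cJ[f]\equiv\int_0^1\frac{\rmd x}{x}\,[f^s(x)-f^s(0)] .
\end{equation}
The one-loop term is exactly $c_ih_0m^{-2\alpha}/2\alpha$. Substitute $h_0=\mu^{2\alpha}h(1+ch/2\alpha+\dots)$ and require $Z_iX_i$ to be finite. This gives
\begin{equation}
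J_i=\cJ[f_i],\qquad f_i^s(0)=c_i(c_i-c).\label{rule}
\end{equation}
The second relation will serve as a check.

We use the following notation. By homogeneity we set $kq=1$, and define
\begin{gather*}
\bi p=\bi k+\bi q,\quad K=k^2,\quad Q=q^2,\quad s=K+Q,\quad D=K-Q,\quad z=\bi k\cdot\bi q,\quad y=1-z^2,\\
R=p^2=s+2z,\qquad W=s+z,\qquad n=d-2,\qquad N=(d-1)(d+2)/2 .
\end{gather*}
Then $D^2=R^2-4zR-4y$, and angular averages have the weight $y^{(d-3)/2}\rmd z$. The superscript $\perp$ rotates a vector by $\pi/2$ in the plane of $\bi k,\bi q$. We put $\tau=\bi k^\perp\cdot\bi q$, so $\tau^2=y$. Each mode has one polarization in this plane, marked $\parallel$, and $n$ polarizations $\bi n_a$ normal to it.

\subsection{One-loop order}

For uniform $\mathsf S$ and $\bi B$, the covariance $\mathsf C=C\mathsf P+\delta\mathsf C$ of $\bi\psi$ satisfies
\begin{equation}
2k^2\delta\mathsf C=(\bi k\cdot\mathsf S\,\partial_{\bi k})\mathsf C+\mathsf{SC}+\mathsf{CS}-2(\bi B\cdot\hat{\bi k})^2\mathsf C-\Gamma\mathsf C-\mathsf C\Gamma^T+(\text{triple correlator}).\label{cov}
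\end{equation}
The four-point function has been factorized, because its connected part first contributes to $X_i$ at three loops. By (\ref{T}), the damping matrix is
\begin{equation}
\bi e_0\cdot\Gamma\bi e=\int\frac{\rmd^dq}{(2\pi)^d}\,
\big[(\bi e''\cdot\bi k)\bi e_0-(\bi e_0\cdot\bi e'')\bi k\big]\cdot\frac{\mathsf P(\bi p)}{R}\big[(\bi e\cdot\bi q)\bi e'+(\bi e'\cdot\bi k)\bi e\big],\label{Gamma}
\end{equation}
with $\bi e'\otimes\bi e''$ replaced by $\mathsf C(\bi q)$.

Replace $\bi e_0\otimes\bi e$ and $\bi e'\otimes\bi e''$ in the integrand by symmetric transverse matrices $\mathsf Y$ and $\mathsf X$. Denote their in-plane, mixed and normal components by $Y_\parallel,Y_a,Y_{ab}$, and likewise for $\mathsf X$. Along $\bi p^\perp/p$, the second bracket in (\ref{Gamma}) equals $-\tau D/p$ for two in-plane polarizations. The first equals $-\tau K/p$ for two in-plane polarizations and $\tau\delta_{ab}/p$ for two normal ones. Adding the normal components of the brackets, we find the integrand
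\begin{equation}
\mathcal G(\mathsf Y,\mathsf X)=yKX_\parallel\Big(\frac{D}{R^2}Y_\parallel+\frac{Y_{aa}}R\Big)-y\,\frac{R+D}{R^2}\,Y_aX_a .\label{G}
\end{equation}

The first-order solutions of (\ref{cov}) are
\begin{gather}
\delta\mathsf C^S=\frac C{k^2}\Big[\mathsf{PSP}+\tfrac12(\zeta_k-n)(\hat{\bi k}\cdot\mathsf S\hat{\bi k})\mathsf P\Big],\qquad
\delta\mathsf C^B=-\frac C{k^2}(\bi B\cdot\hat{\bi k})^2\mathsf P,\label{dC}\\
\delta\mathsf C^\Gamma=-C\mathsf P\,h_0\int\frac{\rmd q}q\chi(q)\av\varrho,\qquad
\varrho=\frac{yQ(D+nR)}{(d-1)R^2}.\label{rho}
\end{gather}
The symbol $\zeta_k$ stands for $k\partial_k$ acting on $\chi(k)$. After integration by parts it acts as $-k\partial_k$ on the rest of the kernel.

The angular averages of (\ref{dC}) give $c_1$ and $c_3$, and the limit of $\av\varrho$ for $q\gg k$ gives $c_2$:
\begin{equation}
c_1=\frac{d^2+d-4}{2d(d+2)},\quad c_2=\frac{d-3}d,\quad c_3=\frac2{d(d+2)},\quad c=\frac{5d^2-3d-32}{2d(d+2)} .\label{c}
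\end{equation}
These are the known one-loop values \cite{FSP,AVG,JS}. The coefficient $c$ vanishes at $d_0$.

\subsection{Two-loop order: pair correlators}

Contract (\ref{cov}) with a symmetric traceless tensor $\Lambda$. The average over the orientation of the plane follows from
\begin{equation}
\av{(\bi e_1\cdot\Lambda\bi e_2)(\bi e_3\cdot\mathsf S\bi e_4)}=\frac{\operatorname{tr}\Lambda\mathsf S}{2N}\Big[e_{13}e_{24}+e_{14}e_{23}-\frac2d\,e_{12}e_{34}\Big],\qquad e_{ij}=\bi e_i\cdot\bi e_j.\label{iso}
\end{equation}
Thus $\mathcal G(\mathsf P\Lambda\mathsf P,\mathsf X)$ averages to $(\operatorname{tr}\Lambda\mathsf S)\,g_P/N$ for $\mathsf X=\mathsf{PSP}$, and to $(\operatorname{tr}\Lambda\mathsf S)\,g_L/N$ for $\mathsf X=(\hat{\bi q}\cdot\mathsf S\hat{\bi q})\mathsf P$, where
\[
g_P=yK\Big[\Big(z^2-\frac1d\Big)\frac D{R^2}-\frac n{dR}\Big]-\frac n2\,yz\,\frac{R+D}{R^2},\qquad
g_L=yK\Big[\Big(y-\frac1d\Big)\frac D{R^2}-\frac n{dR}\Big].
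\]

The second iteration of (\ref{cov}) produces three terms with pair correlators:
\begin{itemize}
\item the external field acting on $\delta\mathsf C^\Gamma$;
\item the isotropic $\Gamma$ acting on (\ref{dC});
\item the change of $\Gamma$ caused by (\ref{dC}), acting on $C\mathsf P$.
\end{itemize}
For $X_2$ only the first occurs, since by the symmetry $\bi b\to-\bi b$ the covariance has no term linear in $\bi B$. The same symmetry excludes the triple correlator from $X_1$. Hence
\begin{equation}
\begin{gathered}
f_1=-\Big(2c_1-\frac{c_3}4\zeta_k\Big)\varrho-\frac{g_P+\frac12(\zeta_q-n)g_L}{2N},\\
f_2=-c_2\varrho+f_2^{\rm tr},\qquad f_3=-2c_3\varrho+\frac{g_L}N+f_3^{\rm tr},
\end{gathered}\label{f}
\end{equation}
where $f^{\rm tr}_{2,3}$ come from the triple correlator.

The integrals of the pair terms follow from
\begin{equation}
\int_0^1\frac{\rmd x}{xR}=\frac{\pi/2-\arcsin z}{2\sqrt y}\label{basic}
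\end{equation}
and its $z$-derivative. One integration by parts in $z$ gives
\[
\cJ\Big[\frac{y^jK}R\Big]=-\cJ\Big[\frac{y^jz}R\Big]=\frac{\av{y^j}}{2j+n},\qquad
\cJ\Big[\frac{y^jKD}{R^2}\Big]=-\frac{2j+n-1}{2j+n}\av{y^j},
\]
with $\av y=(d-1)/d$ and $\av{y^2}=(d^2-1)/[d(d+2)]$. Consequently
\begin{equation}
\begin{gathered}
\cJ[\varrho]=\frac{2d-3}{d^2},\qquad \cJ[g_L]=\av y\Big[\frac1{d^2}-\frac{(d+1)^2}{(d+2)^2}\Big],\\
\cJ\Big[g_P-\frac n2g_L\Big]=\frac{\av y}2\Big[\frac{d(d+1)^2}{(d+2)^2}-\frac{d^2+d-4}{d^2}\Big].
\end{gathered}\label{pair}
\end{equation}

The terms with $\zeta$ are total derivatives, so they need only the limits
\begin{equation}
\av\varrho\to c_2\ \ (q\gg k);\qquad \av{g_L}\to Nc_3^2,\quad \av{g_P-\tfrac n2g_L}\to-2Nc_1c_3\ \ (q\ll k).\label{lim}
\end{equation}
All three averages vanish in the opposite limits. Therefore $\cJ[\zeta_k\varrho]=c_2$ and $\cJ[\zeta_qg_L]=Nc_3^2$.

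\subsection{Two-loop order: triple correlator in the Lorentz force}

Consider a triad $\bi k_1+\bi k_2+\bi k_3=0$ with $K_j=k_j^2$. Put $\phi_j=\bi B\cdot\bi k_j/K_j$, and define $\sigma_1=(\bi e_1\cdot\bi k_2)(\bi e_2\cdot\bi e_3)$ and $\sigma_2,\sigma_3$ by cyclic permutation. If one input of (\ref{T}) is the uniform field, modes 1 and 2 drive mode 3 with the amplitude
\[
T_3=\phi_3(\sigma_1-\sigma_2)+(\phi_1-\phi_2)(\sigma_1+\sigma_2),
\]
and $T_1,T_2$ follow cyclically.

The stationary triple correlator is $(T_3C_1C_2+\text{cyclic})/(K_1+K_2+K_3)$. Insert it into (\ref{cov}) and relabel so that the noise lines are $\bi k_1=\bi k$ and $\bi k_2=\bi q$. Since $K+Q+R=2W$,
\begin{equation}
(\bi B\cdot\Lambda\bi B)\,f_3^{\rm tr}=\frac1{4W}\sum_{\rm pol}T_3\sum_j\frac{T_j^\Lambda}{K_j},\label{tr3}
\end{equation}
averaged over the orientation of the plane. Here $T_j^\Lambda$ is $T_j$ with $\bi e_j$ replaced by $\mathsf P(\bi k_j)\Lambda\bi e_j$. The amplitudes vanish unless no polarization is normal, or exactly two are normal and equal. Put $\bi w=Q\bi k-K\bi q$.

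\emph{All polarizations in the plane.} Then $T_j=\tau\,\bi B\cdot\bi r_j/p$ and $T_j^\Lambda=(\bi e_j\cdot\Lambda\bi e_j)T_j$, where
\begin{gather*}
\bi r_1=\frac{Q-R}K\bi k-K\Big(\frac{\bi q}Q+\frac{\bi p}R\Big),\qquad
\bi r_2=\frac{R-K}Q\bi q+Q\Big(\frac{\bi k}K+\frac{\bi p}R\Big),\qquad
\bi r_3=-\frac DR\bi p-R\bi w,\\
\bi r\equiv\sum_j\frac{\bi r_j}{K_j}=\frac{Q-R}{K^2}\bi k+\frac{R-K}{Q^2}\bi q-\frac D{R^2}\bi p .
\end{gather*}
The scalar products we need are
\begin{gather*}
\bi k_j^\perp\cdot\bi r_j=-\tau K_j\Big(\frac1{K_l}+\frac1{K_{l'}}\Big),\qquad
\bi k^\perp\cdot\bi r_3=\tau\Big(\frac RQ-\frac DR\Big),\qquad
\bi q^\perp\cdot\bi r_3=\tau\Big(\frac RK+\frac DR\Big),\\
\bi w\cdot\bi k=1-zK,\qquad \bi w\cdot\bi q=zQ-1,\qquad w^2=s-2z .
\end{gather*}
Formula (\ref{iso}) leads to the two scalars
\begin{align}
P_1&\equiv\frac1R\sum_j\frac{(\bi e_j\cdot\bi r_3)(\bi e_j\cdot\bi r_j)}{K_j}=-\frac yR\Big(2zs+2+\frac{D^2}{R^2}\Big),\\
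P_2&\equiv\frac{\bi r_3\cdot\bi r}R=2zs^2+s(1-2z^2)-6z-\frac{D^2(4z+2z^2s)}{R^2}+\frac{D^2}{R^3}.
\end{align}

\emph{Two normal polarizations.} If mode 3 is the one in the plane, $T_3=0$. If it is mode 1, then
\[
T_1=0,\qquad T_3=\frac\tau k\,\bi B\cdot\Big(\bi w-\frac{\bi p}R\Big),\qquad
T_2=-\frac\tau k\,\bi B\cdot\Big(Q\bi k+K\bi q+\frac{\bi p}R\Big).
\]
The tensor $\Lambda$ enters through $\Lambda_{aa}$, which gives the factor $-n/d$ in (\ref{iso}). Together with the image under $\bi k\leftrightarrow\bi q$, this case produces the scalar
\begin{equation}
P_3\equiv\Big(\bi w-\frac{\bi p}R\Big)\cdot\Big[\frac QR\Big(\bi w-\frac{\bi p}R\Big)-Q\bi k-K\bi q-\frac{\bi p}R\Big]+(\bi k\leftrightarrow\bi q)
=\frac{s-2zD^2}{R^2}+\frac{s^2+6}R .
\end{equation}

The two cases add up to
\begin{equation}
f_3^{\rm tr}=\frac{y\,(dP_1-P_2-nP_3)}{4dNW}.\label{f3}
\end{equation}

\subsection{Two-loop order: triple correlator in the resistivity}

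Let the mean field have wave vector $\bi\ell$ and unit polarization $\hb\perp\bi\ell$, and put $\bi k_3=\bi\ell-\bi p$. The mean field and the two noise modes drive mode 3 with an amplitude $T_R$. The three modes then drive the mean field with an amplitude $T_L$. From (\ref{T}),
\begin{align*}
T_L&=\sum_j\big[(\hb\cdot\bi e_j)\,\bi\ell\cdot\bi V_j-(\bi e_j\cdot\bi\ell)\,\hb\cdot\bi V_j\big],\\
T_R&=-(\hb\cdot\bi p)\,\bi e_3\cdot\bi V_3-(\bi e_3\cdot\hb)\,\bi\ell\cdot\bi V_3\\
&\quad-\Big\{\big[(\bi e_2\cdot\bi k_3)\bi e_3+(\bi e_2\cdot\bi e_3)\bi q\big]\cdot\frac{\mathsf P(\bi\ell-\bi k)}{(\bi\ell-\bi k)^2}\big[(\bi e_1\cdot\bi\ell)\hb-(\hb\cdot\bi k)\bi e_1\big]+(1\leftrightarrow2)\Big\},
\end{align*}
where the $\bi V_j$ are taken at $\bi k_0=\bi\ell$. The kernel is
\[
f_2^{\rm tr}=-\lim_{\ell\to0}\frac1{2\ell^2}\sum_{\rm pol}\frac{T_LT_R}{K+Q+k_3^2},
\]
averaged over the directions of $\bi\ell$ and $\hb$. The region $p\lesssim\ell$ contributes $O(\ell^d)$ to the damping rate, so the expansion to order $\ell^2$ is legitimate for $d>2$.

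The amplitude $T_L$ is linear in $\bi\ell\wedge\hb$. At order $\ell^2$ the direction average is therefore the trace of an operator on two-forms. It equals the mean over the $d(d-1)$ ordered pairs of distinct vectors of any orthonormal basis. We take two basis vectors in the plane and $n$ normal to it, which gives four classes of pairs.

For each class we list the polarization patterns of modes $1,2,3$ that contribute at order $\ell^2$. The symbol $\parallel$ means $\bi k^\perp$, $\bi q^\perp$ or $\bi p^\perp$, whose squared norms $K,Q,R$ are divided out of the product. We write $\mathcal C$ for $T_LT_R/(y\ell^2)$, summed over the in-plane directions of $\bi\ell$ or $\hb$. For an asymmetric pattern $\mathcal C$ includes the image under $1\leftrightarrow2$. No product has a term of order $\ell$, so $K+Q+k_3^2$ may be replaced by $2W$.

\medskip\noindent\emph{I. Both $\bi\ell$ and $\hb$ in the plane.} Two normal modes generate no velocity, so only $(\parallel\parallel\parallel)$ contributes:
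\[
T_L=\tau\ell^2\,\hb\cdot\bi r,\qquad T_R=-\tau\,\hb\cdot\bi r_3,\qquad \mathcal C=-P_2 .
\]

\noindent\emph{II. $\bi\ell$ in the plane and $\hb=\bi n$ ($n$ choices).} Normal components do not drive in-plane ones, so only $(\parallel\parallel\bi n)$ contributes:
\[
T_L=-\tau\,\bi\ell\cdot\Big(\frac{D\bi p}{R^2}+\bi w\Big)^{\!\perp},\qquad
T_R=\tau\,\bi\ell\cdot\Big(\frac{D\bi p}{R^2}-\bi w\Big)^{\!\perp},\qquad
\mathcal C=s-2z-\frac{D^2}{R^3}.
\]

\noindent\emph{III. $\bi\ell=\ell\bi n$ and $\hb$ in the plane ($n$ choices).} The polarization $\bi n$ of mode 3 must now be tilted to $\bi n+\ell\bi p/R$. By reflection, the amplitudes are even or odd in $\ell$ according to the number of polarizations $\bi n$. Three patterns contribute. For $(\parallel\parallel\parallel)$,
\[
T_L=-2y\ell^2\,\hb\cdot\Big(\frac{\bi k}{K^2}+\frac{\bi q}{Q^2}\Big)^{\!\perp},\qquad T_R=-\tau\,\hb\cdot\bi r_3,\qquad
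\mathcal C=2ys\Big(1+\frac{D^2}{R^2}\Big).
\]
For $(\parallel\bi n\bi n)$,
\begin{gather*}
T_L=\ell^2\,\hb\cdot\Big\{\Big[\frac{R+\bi p\cdot\bi q}{RK}-\frac{\bi p\cdot\bi k}{RQ}\Big]\bi k^\perp+\tau\Big[\frac1{RQ}+\frac1{R^2}\Big]\bi p+\frac{2\tau\,\bi p\cdot\bi k}{RQ^2}\,\bi q\Big\},\\
T_R=\tau\,\hb\cdot\Big(\bi w-\frac{\bi p}R\Big),\qquad
\mathcal C=-s-\frac{4(s^2-1-z^2)}R+\frac{s(1-2z^2)}{R^2}.
\end{gather*}
For $(\bi n\parallel\parallel)$,
\begin{gather*}
T_L=-\tau\ell\,\hb\cdot\Big[\frac{R-Q}{K^2}\bi k+\frac{\bi q}Q+\frac{\bi p}R\Big]^\perp,\\
T_R=\ell\,\hb\cdot\Big[\frac{\tau\bi p^\perp}R-\frac{\tau R\,\bi k^\perp}{K^2}+\frac{zQ+2z^2-1}{K^2}\,\bi k+\frac{\bi p\cdot\bi q}Q\,\bi q\Big],\\
\mathcal C=s+2zs^2-2z-\frac{2+zs}R-\frac{5s+4z+zs^2}{R^2}.
\end{gather*}
The remaining patterns drop out. For $(\parallel\parallel\bi n)$ the linear term of $T_R$ vanishes. For $(\bi n\bi n\parallel)$ the constant term of $T_R$ vanishes. For three normal polarizations the linear term of $T_L$ vanishes. For one in-plane mode and a pair of normals other than $\bi n$, one has $T_L=0$.

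\medskip\noindent\emph{IV. $\bi\ell=\ell\bi n_1$ and $\hb=\bi n_2$ ($n(n-1)$ choices).} Only $(\bi n_1\parallel\bi n_2)$ and its image contribute:
\begin{equation}
T_L=-\tau\ell\Big(\frac1K+\frac1R\Big),\qquad T_R=-\tau\ell\Big(\frac1K-\frac1R\Big),\qquad
\mathcal C=P_4\equiv s\Big(1-\frac1{R^2}\Big).
\end{equation}

Substitute $s=R-2z$ and $D^2=R^2-4zR-4y$. The four contributions of classes II and III then add up to $P_2+P_5$, where
\begin{equation}
P_5=4z-\frac{12}R+\frac{12z}{R^2}+\frac{8y}{R^3}.
\end{equation}
The sum over all classes is therefore
\begin{equation}
f_2^{\rm tr}=-\frac{y\,[(d-3)(P_2+nP_4)+nP_5]}{4d(d-1)W}.\label{f2}
\end{equation}

\subsection{Two checks}\label{checks}

\emph{Double poles.} As $s\to\infty$,
\[
P_2/W\simeq2zs+1-6z^2,\qquad P_3/W,\ P_4/W\to1,\qquad P_1/W,\ P_5/W\to0 .
\]
The growing term is odd in $z$ and averages to zero. Also $\av{y(1-6z^2+n)}=2(d-1)(c_1-c_3)$. Hence the symmetrized limits of $f_2^{\rm tr}$ and $f_3^{\rm tr}$ are $c_2(c_3-c_1)$ and $c_3(c_3-c_1)$. With (\ref{f}) and (\ref{lim}) we obtain
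\[
f_1^s(0)=c_1(c_3-2c_2),\qquad f_2^s(0)=c_2(c_3-c_1-c_2),\qquad f_3^s(0)=c_3(2c_3-c_1-2c_2).
\]
These are exactly the values required by (\ref{rule}), for all $d$.

\emph{The region $p\to0$.} Here $y\simeq R\sin^2\varphi$ and $D^2\simeq4R\cos^2\varphi$, where $\varphi$ is the angle between $\bi p$ and $\bi k$. Averaging (\ref{f3}) and (\ref{f2}) over the direction of $\bi p$ gives
\begin{equation}
f_2\simeq\frac{4\lambda_1\lambda_4}{p^2},\quad f_3\simeq-\frac{4\lambda_7\lambda_4}{p^2};\qquad
\lambda_1=\frac{d-1}{2d},\quad\lambda_4=\frac{d^2-2}{4d(d+2)},\quad\lambda_7=\frac1{d(d+2)} .\label{soft}
\end{equation}
The kernel $f_1$ has no such singularity. This is the expected form. Magnetic fluctuations generate a local velocity noise with coefficient $\lambda_4$, and that noise renormalizes the resistivity and the Lorentz force with coefficients $\lambda_1$ and $-\lambda_7$. All three coefficients agree, for every $d$, with those found independently in \cite{JS}.

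\subsection{Integration}

It remains to find $M_i\equiv\cJ[yP_i/W]$. Put
\[
A(z)=\frac{\arcsin z}{\sqrt{1-z^2}}=\sum_{j\ge0}\frac{4^j(j!)^2}{(2j+1)!}\,z^{2j+1},\qquad \bar A(z)=A(z/2).
\]
Write $P_i=\sum_jp_j(z)R^j$ and expand $P_i/W=P_i/(R-z)$ in partial fractions in $R$. The polynomial part is removed by the angular average and by the subtraction in $\cJ$. By parity only the odd part of (\ref{basic}) matters, so under $2\int_0^1\rmd x/x$ we may replace
\[
1/W\to-\bar A,\qquad1/R\to-A,\qquad1/R^2\to A'/2,\qquad1/R^3\to-A''/8 .
\]
Using $yA'=1+zA$ we obtain
\begin{equation}
M_i=\av{F_AA+F_0-F_W\bar A},\label{M}
\end{equation}
where $F_W=yP_i|_{R=z}$ and
\[
F_0=\frac{3p_{-3}}{8y}-\frac{p_{-2}}{2z}-\frac{p_{-3}}{2z^2},\qquad
F_A=y\Big(\frac{p_{-1}}z+\frac{p_{-2}}{z^2}+\frac{p_{-3}}{z^3}\Big)+\frac{p_{-3}}{8z}+zF_0 .
\]
These functions are listed in table~\ref{t1}. Their singularities at $z=0$ cancel in (\ref{M}).

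\begin{table}[ht]
\centering\small\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|l|l|l}
$i$&$F_A$&$F_0$&$F_W$\\\hline
1&$\frac4{z^3}-\frac{25}{2z}+\frac{33}2z-12z^3+4z^5$&$-\frac2{z^2}+\frac72-\frac32z^2$&$\frac4{z^3}-\frac{11}z+12z-7z^3+2z^5$\\
2&$-\frac4{z^3}+\frac{45}{2z}-34z+16z^3$&$\frac2{z^2}-\frac{19}2+16z^2-8z^4$&$-\frac4{z^3}+\frac{21}z-36z+25z^3-6z^5$\\
3&$\frac{13}z-12z$&$-3+4z^2$&$\frac{13}z-14z+z^3$\\
4&$\frac1z-2z$&$-1$&$\frac1z-2z+z^3$\\
5&$\frac8{z^3}-\frac{19}z+8z$&$-\frac4{z^2}+1$&$\frac8{z^3}-\frac{16}z+12z-4z^3$
\end{tabular}
\caption{The integrands of (\ref{M}).}\label{t1}
\end{table}

Collecting (\ref{f}), (\ref{pair}), (\ref{f3}) and (\ref{f2}), we arrive at the two-loop coefficients for every $d>2$:
\begin{equation}
\boxed{\begin{aligned}
J_1&=\frac{7-4d}{d^2}\,c_1+\frac{c_3(c_2-c_3)}4-\frac{(d+1)^2}{2(d+2)^3},\\
J_2&=-\frac{2d-3}{d^2}\,c_2-\frac{(d-3)(M_2+nM_4)+nM_5}{4d(d-1)},\\
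J_3&=\Big[\frac{7-4d}{d^2}-\frac{(d+1)^2}{(d+2)^2}\Big]c_3+\frac{dM_1-M_2-nM_3}{2d(d-1)(d+2)} .
\end{aligned}}\label{main}
\end{equation}

To evaluate them, define $A_j=\av{z^jA}$ and $\bar A_j=\av{z^j\bar A}$. For $j=-3$ we subtract the linear terms of $A$ and $\bar A$; these subtractions cancel the $z^{-2}$ terms of $F_0$. Integration by parts gives
\[
(2j+n)A_{2j+1}=2jA_{2j-1}+\av{z^{2j}}\quad(j\ge0),\qquad 2A_{-3}=(4-d)A_{-1}+n,
\]
where $\av{z^{2j}}=(2j-1)!!/[d(d+2)\cdots(d+2j-2)]$. Writing $1=z^2+y$ in $A_{-1}$ gives
\begin{equation}
A_{-1}(d)=\frac1n+\frac{d-1}d\,A_{-1}(d+2).\label{rec}
\end{equation}

\emph{At $d=3$} the substitutions $z=\sin t$ and $z=2\sin t$ give, with Catalan's constant $G$,
\begin{gather*}
A_{-1}=2G,\qquad \bar A_{-1}=\tfrac43G-\tfrac\pi6\ln(2+\sqrt3),\qquad \bar A_{-3}=\tfrac14-\tfrac{\pi\sqrt3}{24}+\tfrac18\bar A_{-1},\\
\bar A_1=2-\tfrac{\pi\sqrt3}3,\qquad \bar A_3=\tfrac{50}9-\pi\sqrt3,\qquad \bar A_5=\tfrac{4018}{225}-\tfrac{49\pi\sqrt3}{15}.
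\end{gather*}
In terms of $\Xi=4G+\pi\ln(2+\sqrt3)$,
\begin{equation}
\begin{aligned}
J_1&=-\tfrac{731}{3375}=-0.21659, &
J_2&=\tfrac{5}{48}\Xi-\tfrac{\pi\sqrt3}{72}-\tfrac{83}{216}=0.35279,\\
J_3&=-\tfrac{13}{72}\Xi+\tfrac{323\pi\sqrt3}{900}-\tfrac{2309}{2700}=-0.31088,\quad &
J&=\tfrac7{18}\Xi-\tfrac{29\pi\sqrt3}{75}-\tfrac{877}{6750}=0.79987 .
\end{aligned}\label{d3}
\end{equation}

\emph{At $d=d_0$} we integrate the power series termwise. For $\bar A_j$ the terms are positive and their ratio is below $1/4$. For $A_{-1}$ we apply (\ref{rec}) four times and sum the series in dimension $d'=d_0+8$. Its coefficients decrease and $\sum_{i\ge j}z^{2i}=z^{2j}/y$. Hence the tail beginning with the $j$th term is at most that term times $(d'+2j-2)/(d'-3)$, which is below $10^{-4}$ for $j=12$. The values are
\begin{align*}
(A_{-3},A_{-1},A_1,A_3,A_5)&=(1.5756,\ 1.9989,\ 1.1799,\ 0.9520,\ 0.8304),\\
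(\bar A_{-3},\bar A_{-1},\bar A_1,\bar A_3,\bar A_5)&=(0.09012,\ 0.53358,\ 0.19690,\ 0.12444,\ 0.09194),\\
(M_1,\dots,M_5)&=(-0.512,\ 1.854,\ 5.928,\ -1.625,\ -8.984).
\end{align*}
From (\ref{main}),
\begin{equation}
J_1=-0.209,\qquad J_2=0.383,\qquad J_3=-0.333,\qquad J(d_0)=0.891>0 .\label{Jd0}
\end{equation}

\section{Fixed points}\label{s4}

By (\ref{beta}) and (\ref{gam}), the magnetic fixed point solves
\begin{equation}
2\alpha=h_*\Phi(h_*),\qquad \Phi(h)=c+Jh+O(h^2).\label{fp}
\end{equation}
Since $\beta_u$ and $\beta_{g_v}$ contain the factors $u$ and $g_v$ exactly, the three stability exponents are
\begin{equation}
\begin{gathered}
\omega_h=2\alpha+h_*^2\Phi'(h_*),\qquad
\omega_u=(c_1-c_2)h_*+(J_1-J_2)h_*^2+O(h_*^3),\\
\omega_v=\kappa h_*+\kappa'h_*^2-2\epsilon+O(h_*^3),
\end{gathered}\label{om}
\end{equation}
with $\kappa=2c_1+c_2$ and $\kappa'=2J_1+J_2$. The point is IR stable when all three are positive.

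\subsection{Passage through the one-loop borderline}

Near $d_0$ we have $c\simeq0.923\,(d-d_0)$, $c_1-c_2\simeq0.306$ and $\kappa\simeq0.450$. By (\ref{Jd0}), $\Phi$ is increasing in $h$ near $(d,h)=(d_0,0)$, whatever the higher-loop coefficients are. So $h\Phi(h)$ increases wherever it is positive.

It follows that, for small $\alpha>0$ and small $d-d_0$ of either sign, equation (\ref{fp}) has exactly one small positive root,
\begin{equation}
h_*=\frac{\sqrt{c^2+8J\alpha}-c}{2J}\,\big[1+O(h_*)\big].\label{hstar}
\end{equation}
This root tends to zero as $(d,\alpha)\to(d_0,0)$. The higher loops amount to multiplying $J$ by $1+O(h_*)$, which accounts for the error term.

The exponent $\omega_h$ is positive because $\Phi'>0$, and $\omega_u$ is positive because $c_1>c_2$. For the third exponent, substitute $2\epsilon=h_*\Phi(h_*)/a$:
\[
\omega_v=h_*\big[\kappa-\Phi(h_*)/a+O(h_*)\big].
\]
This is positive for fixed $a>0$, because $\Phi(h_*)\to0$. We have thus established the first result.

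\medskip\noindent\emph{For every $a>0$ the magnetic fixed point exists and is IR stable for all sufficiently small $\epsilon>0$ and $|d-d_0|$. The dimension $d_0$ is not a borderline of the magnetic regime.}

\medskip
What changes at $d_0$ is the dependence on $\epsilon$. As $\alpha\to0$, the leading behaviour is
\[
h_*\simeq\frac{2\alpha}c\quad(d>d_0),\qquad h_*\simeq1.50\sqrt\alpha\quad(d=d_0),\qquad h_*\to1.04\,(d_0-d)\quad(d<d_0).
\]
At $d_0$ the anomalous dimensions are therefore series in $\sqrt{a\epsilon}$. Below $d_0$ they remain nonzero as $\epsilon\to0$.

\subsection{Stability boundary}

The boundary $\omega_v=0$ lies at $h=2\epsilon/\kappa+O(\epsilon^2)$. On it $a=\Phi(h)/(\kappa+\kappa'h+\dots)$. Hence, for $a>0$ and $d$ between a neighbourhood of $d_0$ and $3$, the small fixed point is stable for $a>a_c$, where
\begin{equation}
a_c(d,\epsilon)=\frac c\kappa+\frac{2(\kappa J-c\kappa')}{\kappa^3}\,\epsilon+O(\epsilon^2).\label{ac}
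\end{equation}
Near $d_0$ this reads $a_c\simeq2.05\,(d-d_0)+8.78\,\epsilon$. In particular, to this order there is no restriction on $a>0$ when $d<d_0-4.3\epsilon$.

\subsection{Three dimensions}

Here $(c_1,c_2,c_3)=(4/15,\,0,\,2/15)$, and (\ref{d3}) gives, up to $O(\alpha^3)$,
\begin{equation}
\gamma_1^*=4\alpha-408.7\alpha^2,\qquad \gamma_2^*=225J_2\alpha^2=79.38\alpha^2,\qquad
\gamma_3^*=2\alpha-249.9\alpha^2,\qquad \omega_h=2\alpha+180.0\alpha^2 .\label{exp3}
\end{equation}
The stability threshold is
\begin{equation}
a_c=\tfrac14+5.77\,\epsilon+O(\epsilon^2).
\end{equation}
The large coefficients reflect the proximity of $d=3$ to $d_0$. Formula (\ref{hstar}) sums the terms that are most singular in $d-d_0$.

At lowest order, magnetic fluctuations are known to produce no turbulent resistivity in three dimensions \cite{FSP,SB}. Equation (\ref{exp3}) shows that this cancellation fails at the next order, and that the resulting contribution is positive. The running resistivity scales as $k^{-\gamma_2^*}$, and the noise is not renormalized. The critical dimension of frequency and the magnetic energy spectrum are therefore
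\begin{equation}
\Delta_\omega=2-79.38\,\alpha^2+O(\alpha^3),\qquad E_b(k)\propto k^{\,1-2\alpha+79.38\alpha^2+O(\alpha^3)} .
\end{equation}

\subsection{Comparison with the double expansion}

In the scheme of \cite{JS} the local velocity noise is a separate charge $g_{v2}$. For small $h$, its fixed point equation gives $S_dg_{v2}/(2\pi)^d=4\lambda_4h^2/n$, while the local magnetic charge is $O(h^3)$. Eliminating $g_{v2}$, we find that the scheme corresponds to
\[
J_1^{\rm de}=0,\qquad J_2^{\rm de}=4\lambda_1\lambda_4/n,\qquad J_3^{\rm de}=-4\lambda_7\lambda_4/n .
\]
This is precisely the contribution of (\ref{soft}) integrated over $p<1$. It reproduces the poles of (\ref{main}) at $d=2$, in keeping with the role of the double expansion for the Navier--Stokes equation \cite{AHKV}. Table~\ref{t2} shows how much it omits.

\begin{table}[ht]
\centering
\begin{tabular}{l|rrrr|r}
&\multicolumn{4}{c|}{$d=3$}&$d=d_0$\\
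&$J_1$&$J_2$&$J_3$&$J$&$J$\\\hline
one-loop double expansion \cite{JS}&$0$&$0.156$&$-0.031$&$0.342$&$0.377$\\
complete two-loop result&$-0.217$&$0.353$&$-0.311$&$0.800$&$0.891$
\end{tabular}
\caption{Coefficients of $h^2$ in the anomalous dimensions and in $\beta_h/h$.}\label{t2}
\end{table}

The omitted part of $J$ is larger than the retained part. The sign of $J$ could therefore not have been inferred from the double expansion alone.

\section{Discussion and conclusions}\label{s5}

We have obtained the two-loop RG functions (\ref{main}) of the magnetic regime in every dimension $d>2$, with the closed form (\ref{d3}) in three dimensions. They satisfy the double-pole relations for all $d$. They also reproduce, as a singular limit, the one-loop coefficients of the double expansion.

The positive sign of $J(d_0)$ settles what happens at the one-loop borderline. The fixed point neither runs away nor annihilates there, but continues to lower dimensions as a stable point. This puts on a controlled footing the qualitative conclusion of \cite{HHJ,JS} that the magnetic regime extends below $2.85$. The position of the point and its stability boundary are given by (\ref{hstar}) and (\ref{ac}).

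Two questions are not settled by this calculation. First, the regime is absent near $d=2$ \cite{HHJ}, so it must end somewhere between $2$ and $d_0$. The end point lies outside the range of our expansion and we do not determine it. Table~\ref{t2} shows that the estimate $2.36$ neglects terms at least as large as those it keeps.

Second, our results hold for small $\epsilon$, and they cast doubt on one-loop statements at the physical value $\epsilon=2$. If (\ref{fp}) and (\ref{om}) are simply truncated at two loops for $d=3$, then $\omega_u$ changes sign at $a\epsilon\simeq0.12$, and $\omega_v$ is negative at $\epsilon=2$ for every $a$. This is only an indication, since the two-loop terms are no longer small corrections there. Deciding the stability of the magnetic regime at $\epsilon=2$ will require higher orders or a nonperturbative method, for which (\ref{main}) provides a weak-coupling test.

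\end{document}
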